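\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\UH}{\mathcal U^{(\mathcal A,H)}}
\newcommand{\US}{\mathcal U^{(\mathcal A,S)}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{On bipartite unitary operators preserving an arbitrary matrix subalgebra}
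\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bipartite unitary operators whose Stinespring channels leave a given $C^*$--subalgebra of $M_n(\C)$ invariant for every ancilla state, in the Heisenberg and in the Schr\"odinger picture. This completes the classification begun by Benoist and Nechita. For unital subalgebras the ancilla may be infinite dimensional. Schr\"odinger invariance always implies Heisenberg invariance, and it holds exactly when the interaction implements a quantum automorphism of the commutant. For finite ancillas we also obtain an exact identity comparing the two pictures, a stability theorem that is uniform in the ancilla dimension, and a selection rule for transitions between blocks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum system that interacts through a unitary operator $U$ with an ancilla prepared in a state $\beta$ evolves according to the channel
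$$T_{U,\beta}(\rho)=[\id\otimes\Tr]\big(U(\rho\otimes\beta)U^*\big).$$
Its observables evolve according to the dual map $S_{U,\beta}$. A property of these maps that holds for every $\beta$ is a property of the interaction alone. Benoist and Nechita \cite{bn}, following \cite{dnp}, asked which interactions leave invariant a given $C^*$--subalgebra
$$0_{d_0}\oplus\bigoplus_{a=1}^N M_{d_a}(\C)\otimes I_{r_a}\subseteq M_n(\C).$$
For finite dimensional ancillas, they answered the question when all $r_a=1$ and when $N=1$, and they showed how to remove the zero block. Their methods for the two cases could not be combined, and they left direct sums of tensor products open.

We solve the general problem. Theorems \ref{thm:H} and \ref{thm:S} give the precise form of the following statement.

\begin{theorem*}
Let $\A=\bigoplus_a M_{d_a}(\C)\otimes I_{r_a}$, and let $U$ be a unitary operator on $\C^n\otimes K$, with $K$ of finite or countable dimension.
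\begin{itemize}
\item All the maps $S_{U,\beta}$ preserve $\A$ if and only if the blocks of $U$ factor as
$$U_{ab}=(I_{d_a}\otimes V_{ab})(W_{ab}\otimes I_{r_b}),$$
where $W_{ab}:\C^{d_b}\otimes K\to\C^{d_a}\otimes\M_{ab}$ and $V_{ab}:\M_{ab}\otimes\C^{r_b}\to\C^{r_a}\otimes K$ for some Hilbert spaces $\M_{ab}$, and each column $(W_{ab})_a$ and each row $(V_{ab})_b$ is a unitary operator.
\item All the channels $T_{U,\beta}$ preserve $\A$ if and only if, in addition, for each $b$ the operators $\sqrt{r_a/r_b}\,V_{ab}^\Gamma$, placed side by side, form a unitary operator. Here $\Gamma$ is the partial transposition exchanging $\C^{r_a}$ and $\C^{r_b}$. Equivalently, $Y\mapsto U(Y\otimes I)U^*$ is a quantum automorphism of the commutant $\A'$ with its Plancherel trace.
\end{itemize}
\end{theorem*}

In particular, Schr\"odinger invariance for all $\beta$ implies Heisenberg invariance, although there is no such implication for a single channel. The quantum Latin squares and the unitaries with unitary partial transpose found in \cite{bn} are instances of one structure.

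For finite ancillas we prove three further results. First, the amount by which the channels leak out of $\A$ in the Schr\"odinger picture is the Heisenberg leakage plus an explicit sum of squares (Theorem \ref{thm:identity}). Second, the Heisenberg leakage is comparable to the normalized squared distance to the set of exact solutions, with constants independent of the ancilla (Theorem \ref{thm:stab}). Third, in the Schr\"odinger picture a finite ancilla can couple the blocks $a$ and $b$ if and only if $d_a/r_a=d_b/r_b$, whereas an infinite ancilla can couple any two blocks. For a qubit ancilla, the couplings are described by affine Dynkin diagrams (Theorem \ref{thm:patterns}).

The closest work after \cite{bn} is that of Hasen\"ohrl and Caro \cite[Theorem 5]{hc}, who give a normal form for a single completely positive map sending one atomic algebra into another. Our Lemma \ref{lem:criteria} is a version of their theorem, and the Heisenberg classification follows quickly from it. Related decompositions of unitaries under causal constraints appear in \cite{lb,ktm}. In the Schr\"odinger picture, the normal form of \cite{hc} only provides a family of isometries. The main new step is to show that these isometries are onto and that they force the Heisenberg factorization. The objects that result are known: they are the biunitary connections of subfactor theory \cite{ek}, the quantum bijections of \cite{mrv}, and the representations of Wang's quantum automorphism groups \cite{wang}. Verdon \cite{ver} obtained them from a different problem, the entanglement--assisted inversion of channels, where equality of finite dimensions likewise turns isometries into unitaries.

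Section \ref{sec:setting} fixes the notation, and Section \ref{sec:slices} develops the factorization on which the proofs rest. Section \ref{sec:general} contains the classification for unital algebras and the comparison of the two pictures. Section \ref{sec:zero} adds the zero block. Section \ref{sec:patterns} constructs interactions with prescribed couplings. The stability theorem is proved in the Appendix.

\section{Invariant subalgebras and quantum automorphisms}\label{sec:setting}

Except in Section \ref{sec:zero}, the algebra $\A$ is unital. We write
$$\C^n=\bigoplus_{a=1}^N D_a\otimes R_a,\qquad \A=\bigoplus_{a=1}^N M_{d_a}(\C)\otimes I_{r_a},\qquad \A'=\bigoplus_{a=1}^N I_{d_a}\otimes M_{r_a}(\C),$$
where $D_a=\C^{d_a}$ and $R_a=\C^{r_a}$ have standard bases $(e_p)$ and $(f_i)$. The components of $Y\in\A'$ are denoted by $Y_a\in M_{r_a}(\C)$. The ancilla $K$ is a separable Hilbert space of dimension $1\le k\le\infty$. Inner products are linear in the second variable, and $\|\cdot\|_2$ is the unnormalized Hilbert--Schmidt norm.

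For a unitary $U$ on $\C^n\otimes K$ and a trace class operator $\beta$ on $K$, put
$$S_{U,\beta}(X)=\Tr_K\big[U^*(X\otimes I)U(I\otimes\beta)\big],\qquad T_{U,\beta}(X)=\Tr_K\big[U(X\otimes\beta)U^*\big].$$
The Hilbert--Schmidt adjoint of $S_{U,\beta}$ is $T_{U,\beta^*}$. As in \cite{bn}, let $\UH$ (resp.\ $\US$) be the set of $U$ such that $S_{U,\beta}$ (resp.\ $T_{U,\beta}$) maps $\A$ into $\A$ for every state $\beta$. By linearity and continuity, we get the same sets if $\beta$ runs over all trace class operators, or over any family of states with dense linear span. Taking $\beta$ of rank one shows that
\begin{equation}\label{eq:Hbasic}
U\in\UH\iff U^*(\A\otimes I)U\subseteq\A\otimes B(K).
\end{equation}

The commutant carries two natural traces: the restriction $\Tr(Y)=\sum_a d_a\Tr Y_a$ of the matrix trace, and the (unnormalized) \emph{Plancherel trace}
$$\tau(Y)=\sum_a r_a\Tr Y_a .$$

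\begin{definition}
Let $\psi$ be a faithful trace on $\A'$. A \emph{quantum automorphism} of $(\A',\psi)$ over $K$ is a unital $*$--homomorphism $\alpha:\A'\to\A'\otimes B(K)$ such that $(\psi\otimes\id)\alpha(Y)=\psi(Y)I_K$ for all $Y\in\A'$.
\end{definition}

These maps correspond to the representations on $K$ of the algebra of Wang's quantum group $\operatorname{Aut}^+(\A',\psi)$ \cite{wang}. We shall use only the definition. To a unitary $U$ we attach the representation
$$\alpha_U(Y)=U(Y\otimes I)U^*,\qquad Y\in\A'.$$
We have $\alpha_U=\alpha_{U'}$ if and only if $U'=UZ$ for a unitary $Z\in(\A'\otimes I)'=\A\otimes B(K)$.

\section{Structures arising from slices}\label{sec:slices}

Let $\Lc_{ab}$ be the Hilbert space of linear maps $\mu:R_b\to R_a\otimes K$, with inner product $\langle\mu,\nu\rangle=r_b^{-1}\Tr(\mu^*\nu)$. We define vectors $\mu_{ij}\in K$ and a map $\tilde\mu\in\Lc_{ba}$ by
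$$\mu f_j=\sum_i f_i\otimes\mu_{ij},\qquad \tilde\mu f_i=\sqrt{r_a/r_b}\,\sum_j f_j\otimes\mu_{ij}.$$
The map $\mu\mapsto\tilde\mu$ is unitary from $\Lc_{ab}$ onto $\Lc_{ba}$.

\begin{definition}
An \emph{array} is a family $\M=(\M_{ab})_{a,b=1}^N$ of closed subspaces $\M_{ab}\subseteq\Lc_{ab}$. Its \emph{evaluation maps} are
\begin{align*}
V_a&:\bigoplus_b\M_{ab}\otimes R_b\to R_a\otimes K, & V_a(\mu\otimes y)&=\mu y,\\
\tilde V_b&:\bigoplus_a\M_{ab}\otimes R_a\to R_b\otimes K, & \tilde V_b(\mu\otimes y)&=\tilde\mu y.
\end{align*}
The array is \emph{row--unitary} if all the $V_a$ are unitary. It is \emph{biunitary} if all the $V_a$ and all the $\tilde V_b$ are unitary.
\end{definition}

By the Cauchy--Schwarz inequality, the evaluation maps have norm at most $(\sum_b r_b^2)^{1/2}$. Nothing is lost by working inside $\Lc_{ab}$. Indeed, given abstract Hilbert spaces $\M_{ab}$ and unitaries $V_a$ as above, the map $\mu\mapsto V_a(\mu\otimes\cdot)$ embeds $\M_{ab}$ isometrically in $\Lc_{ab}$ and turns $V_a$ into an evaluation map.

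\begin{lemma}\label{lem:contraction}
For an array $\M$ and a fixed $a$, the following conditions are equivalent:
\begin{enumerate}
\item for $\mu\in\M_{ab}$ and $\nu\in\M_{ab'}$, the operator $\mu^*\nu$ is zero if $b\ne b'$ and scalar if $b=b'$;
\item $V_a$ is an isometry;
\item $V_a$ is a contraction.
\end{enumerate}
The same holds for $\tilde V_b$, with the operators $\tilde\mu^*\tilde\nu$ for $\mu\in\M_{ab}$ and $\nu\in\M_{a'b}$.
\end{lemma}

\begin{proof}
We have $\langle V_a(\mu\otimes y),V_a(\nu\otimes y')\rangle=\langle y,\mu^*\nu y'\rangle$. If $\mu^*\nu$ is scalar, taking the trace shows that it equals $\langle\mu,\nu\rangle I$. This gives $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

Assume (3), and let $\mu\in\M_{ab}$ be a unit vector. The $r_b$ numbers $\|V_a(\mu\otimes f_j)\|^2$ are at most $1$, and their sum is $\Tr(\mu^*\mu)=r_b$. So they all equal $1$, and the positive operator $I-V_a^*V_a$ annihilates every $\mu\otimes f_j$. These vectors span the domain, which proves (2). For $\tilde V_b$, apply the result to the array formed by the operators $\tilde\mu$.
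\end{proof}

An array defines a linear map $\alpha_\M:\A'\to\A'\otimes B(K)$ by
$$\alpha_\M(Y)=\bigoplus_a I_{d_a}\otimes V_a\Big(\bigoplus_b I_{\M_{ab}}\otimes Y_b\Big)V_a^*.$$
The next identity links the two families of evaluation maps. It only involves traces over the finite dimensional spaces $R_a$.

\begin{lemma}\label{lem:balance}
For every array and every $Y\in\A'$,
\begin{equation}\label{eq:tau}
(\tau\otimes\id)\alpha_\M(Y)=\sum_b r_b\Tr_{R_b}\big[(Y_b^\top\otimes I)\tilde V_b\tilde V_b^*\big].
\end{equation}
In particular,
\begin{equation}\label{eq:balance}
\sum_a r_a\Tr_{R_a}(V_aV_a^*)=\sum_b r_b\Tr_{R_b}(\tilde V_b\tilde V_b^*).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $Y$ with a single nonzero component $Y_b=f_jf_{j'}^*$. Let $\mu$ run over an orthonormal basis of $\M_{ab}$; the sums below converge strongly. The left hand side of \eqref{eq:tau} is
$$\sum_a r_a\sum_\mu\Tr_{R_a}(\mu f_jf_{j'}^*\mu^*)=\sum_a r_a\sum_\mu\sum_i\mu_{ij}\mu_{ij'}^*.$$
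This is $r_b$ times the $(j,j')$ block of $\tilde V_b\tilde V_b^*=\sum_a\sum_\mu\tilde\mu\tilde\mu^*$, which is the right hand side. Taking $Y=I$ gives \eqref{eq:balance}.
\end{proof}

Given an array $\M$ and operators $W_b=(W_{ab})_a:D_b\otimes K\to\bigoplus_a D_a\otimes\M_{ab}$, we set $W=\bigoplus_b W_b\otimes I_{r_b}$ and $V=\bigoplus_a I_{d_a}\otimes V_a$. Up to the order of the tensor factors,
\begin{equation}\label{eq:VW}
\C^n\otimes K\xrightarrow{\ W\ }\bigoplus_{a,b}D_a\otimes\M_{ab}\otimes R_b\xrightarrow{\ V\ }\C^n\otimes K.
\end{equation}

Now let $U$ be a unitary, with blocks $U_{ab}:(D_b\otimes K)\otimes R_b\to D_a\otimes(R_a\otimes K)$. For $x\in D_a$ and $\xi\in D_b\otimes K$, the \emph{slice} $U_{ab}[x,\xi]\in\Lc_{ab}$ is the map
$$y\mapsto(x^*\otimes I)\,U_{ab}(\xi\otimes y).$$
Let $\M(U)$ be the array in which $\M_{ab}$ is the closed span of the slices of $U_{ab}$.

\begin{lemma}\label{lem:factor}
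Every unitary $U$ can be written as $U=VW$, with $\M=\M(U)$ and with isometries $W_b$. A factorization \eqref{eq:VW} of $U$ in which all the $W_b$ are unitary coincides with this one, and then $\alpha_U=\alpha_{\M}$.
\end{lemma}

\begin{proof}
Put $W_{ab}\xi=\sum_p e_p\otimes U_{ab}[e_p,\xi]$. Then $U=VW$ by construction, and
$$\|W_b\xi\|^2=r_b^{-1}\sum_{a,j}\|U_{ab}(\xi\otimes f_j)\|^2=\|\xi\|^2.$$
In any factorization \eqref{eq:VW}, we have $U_{ab}[x,\xi]=(x^*\otimes I)W_{ab}\xi$. So $W_{ab}$ is given by the same formula, and the slices exhaust $\M_{ab}$ when $W_b$ is onto. Finally, if $W$ is unitary, then $W(Y\otimes I)W^*=\bigoplus_{a,b}I_{d_a}\otimes I_{\M_{ab}}\otimes Y_b$, whence $\alpha_U=\alpha_\M$.
\end{proof}

The last lemma of this section is a form of \cite[Theorem 5]{hc}. We include a direct proof.

\begin{lemma}\label{lem:criteria}
Let $V_a$ and $\tilde V_b$ be the evaluation maps of $\M(U)$. Then $U\in\UH$ if and only if all the $V_a$ are isometries, and $U\in\US$ if and only if all the $\tilde V_b$ are isometries.
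\end{lemma}

\begin{proof}
The algebra $\A$ is spanned by the elements $X=xx'^*\otimes I_{r_a}$ with $x,x'\in D_a$. Compressing $U^*(X\otimes I)U$ between $\xi\in D_b\otimes K$ and $\xi'\in D_{b'}\otimes K$ gives the operator
$$U_{ab}[x,\xi]^*\,U_{ab'}[x',\xi']:R_{b'}\to R_b.$$
An operator lies in $\A\otimes B(K)$ exactly when all its compressions of this kind are zero for $b\neq b'$ and scalar for $b=b'$. The first claim follows from \eqref{eq:Hbasic} and Lemma \ref{lem:contraction}.

For the second claim, note that the operators $X\otimes\beta$, with $X\in\A$ and $\beta$ of trace class, have the same closed span in trace norm as the operators $Z=\xi\xi'^*\otimes I_{r_b}$, with $\xi,\xi'\in D_b\otimes K$ and $b$ arbitrary. Compressing $\Tr_K(UZU^*)$ between $x\in D_a$ and $x'\in D_{a'}$ gives $\Tr_K(\mu\nu^*)$, where $\mu=U_{ab}[x,\xi]$ and $\nu=U_{a'b}[x',\xi']$. Hence $U\in\US$ if and only if all these operators are zero for $a\ne a'$ and scalar for $a=a'$. The $(i,i')$ entry of $\Tr_K(\mu\nu^*)$ is $\sum_j\langle\nu_{i'j},\mu_{ij}\rangle$, so
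\begin{equation}\label{eq:tilde}
\tilde\nu^*\tilde\mu=\frac{\sqrt{r_ar_{a'}}}{r_b}\,\big(\Tr_K(\mu\nu^*)\big)^\top.
\end{equation}
We conclude with Lemma \ref{lem:contraction}.
\end{proof}

\section{The general unital algebra}\label{sec:general}

\subsection{The Heisenberg picture}

\begin{theorem}\label{thm:H}
For a unitary $U$ on $\C^n\otimes K$, the following conditions are equivalent:
\begin{enumerate}
\item $U\in\UH$;
\item $U=VW$ as in \eqref{eq:VW}, with a row--unitary array $\M$ and unitary operators $W_b$;
\item $\alpha_U(\A')\subseteq\A'\otimes B(K)$.
\end{enumerate}
The factorization in (2) is unique.
\end{theorem}

\begin{proof}
Assume (1). By Lemmas \ref{lem:factor} and \ref{lem:criteria}, $U=VW$ with $V$ an isometry. Since $U$ is onto, $V$ is unitary, and so is $W=V^*U$. This proves (2).

Uniqueness is contained in Lemma \ref{lem:factor}. So is $(2)\Rightarrow(3)$, because $\alpha_U=\alpha_\M$.

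If (3) holds, then $U(\A'\otimes I)U^*$ commutes with $\A\otimes I$. Hence $U^*(\A\otimes I)U$ commutes with $\A'\otimes I$, and \eqref{eq:Hbasic} gives (1).
\end{proof}

\subsection{The Schr\"odinger picture}

We come to the main result.

\begin{theorem}\label{thm:S}
For a unitary $U$ on $\C^n\otimes K$, the following conditions are equivalent:
\begin{enumerate}
\item $U\in\US$;
\item $U=VW$ as in \eqref{eq:VW}, with a biunitary array $\M$ and unitary operators $W_b$;
\item $\alpha_U$ is a quantum automorphism of $(\A',\tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with $(1)\Rightarrow(2)$. Take the factorization $U=VW$ of Lemma \ref{lem:factor}. As $W$ is an isometry and $U$ is onto,
$$I=UU^*=VWW^*V^*\le VV^*,$$
so $V_aV_a^*\ge I$ for every $a$. By Lemma \ref{lem:criteria}, each $\tilde V_b$ is an isometry, so $\tilde V_b\tilde V_b^*\le I$ for every $b$. Subtracting $\sum_a r_a^2\,I_K$ from both sides of \eqref{eq:balance} gives
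$$\sum_a r_a\Tr_{R_a}(V_aV_a^*-I)+\sum_b r_b\Tr_{R_b}(I-\tilde V_b\tilde V_b^*)=0.$$
Every term is positive, and a positive operator with zero partial trace is zero. Therefore $V_aV_a^*=I$ and $\tilde V_b\tilde V_b^*=I$ for all $a$ and $b$. The isometries $\tilde V_b$ are thus unitary. Each $V_a$ is a co--isometry, hence a contraction, hence also an isometry by Lemma \ref{lem:contraction}. So the array is biunitary, and $W=V^*U$ is unitary.

If (2) holds, then $\alpha_U=\alpha_\M$ takes values in $\A'\otimes B(K)$, and it preserves $\tau$ by \eqref{eq:tau}. This is (3).

Finally, assume (3). By Theorem \ref{thm:H} and Lemma \ref{lem:factor}, $\alpha_U=\alpha_\M$ with $\M=\M(U)$. Applying \eqref{eq:tau} to matrix units gives $\tilde V_b\tilde V_b^*=I$ for all $b$. By Lemma \ref{lem:contraction} each $\tilde V_b$ is an isometry, and Lemma \ref{lem:criteria} gives (1).
\end{proof}

\begin{example}
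If all $r_a=1$, the $\M_{ab}$ are subspaces of $K$. The array is biunitary exactly when each of its rows and columns is an orthogonal decomposition of $K$. If moreover all $d_a=1$, the $\M_{ab}$ are the final spaces of the partial isometries $U_{ab}$. We recover Theorems 4.1 and 4.4 of \cite{bn}, and the quantum Latin squares of \cite{mv} when every $\M_{ab}$ is a line. If $N=1$, we get $U=(I\otimes V_1)(W_1\otimes I)$, where in the Schr\"odinger picture the partial transpose of $V_1$ must be unitary. These are Theorems 6.1 and 6.2 of \cite{bn}.
\end{example}

\begin{remark}
The proofs so far never use $d_a<\infty$. With $T_{U,\beta}$ acting on the trace class elements of $\A$, both theorems therefore hold for every von Neumann algebra with finite dimensional commutant on a separable space. This hypothesis cannot be dropped. Let $k=1$ and $\A=\bigoplus_{a\ge1}B(D_a)$ with $D_a=\ell^2$, and let $U$ map $D_{2a-1}\oplus D_{2a}$ onto $D_a$ for every $a$. Then $U\A U^*\subsetneq\A$, so $U^*\A U\not\subseteq\A$.
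\end{remark}

\subsection{Comparing the two pictures}

Let $E$ be the orthogonal projection of $M_n(\C)$ onto $\A$, that is, the trace preserving conditional expectation. Put $E^\perp=\id-E$.

\begin{corollary}\label{cor:SH}
We have $\US\subseteq\UH$. Moreover, $U\in\US$ if and only if $T_{U,\beta}$ commutes with $E$ for every state $\beta$.
\end{corollary}

\begin{proof}
The inclusion follows from Theorems \ref{thm:H} and \ref{thm:S}. For $U\in\US$ we thus have both $T_{U,\beta}E=ET_{U,\beta}E$ and $S_{U,\beta}E=ES_{U,\beta}E$. The adjoint of the second relation is $ET_{U,\beta}=ET_{U,\beta}E$, so $T_{U,\beta}$ commutes with $E$. The converse is clear.
\end{proof}

The quantifier over $\beta$ matters. A qubit channel that measures in the Hadamard basis and records the outcome in the standard basis preserves the diagonal matrices, while its dual does not. Also, the inclusion can be strict: for $k=n$ and $\A\neq M_n(\C)$, the flip operator lies in $\UH\setminus\US$.

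For finite $k$ the inclusion has an exact quantitative form. With $\beta$ running over the matrix units of $M_k(\C)$, define the \emph{leakages}
$$\Delta_H(U)=\frac1k\sum_\beta\|E^\perp S_{U,\beta}E\|_2^2,\qquad \Delta_S(U)=\frac1k\sum_\beta\|E^\perp T_{U,\beta}E\|_2^2,$$
where the norms are those of linear maps on $M_n(\C)$. They vanish exactly on $\UH$ and on $\US$, respectively. The $S_{U,\beta}(X)$ are the blocks of $U^*(X\otimes I)U$. Hence, with $X$ running over an orthonormal basis of $\A$,
\begin{equation}\label{eq:DH}
k\Delta_H(U)=\sum_X\big\|(E^\perp\otimes\id)\big(U^*(X\otimes I)U\big)\big\|_2^2.
\end{equation}
Let $\mathcal Y$ be the basis of $\A'$ formed by the elements $r_b^{-1/2}I_{d_b}\otimes f_if_j^*$. Then $E(X)=\sum_{Y\in\mathcal Y}YXY^*$. The idea of computing overlaps of conditional expectations through commutants is taken from Weiner \cite{wei}.

\begin{theorem}\label{thm:identity}
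For $k<\infty$ and every unitary $U$,
$$\Delta_S(U)=\Delta_H(U)+\frac1k\sum_{Y\in\mathcal Y}\big\|\Tr_{\C^n}\alpha_U(Y)-\Tr(Y)I_k\big\|_2^2.$$
\end{theorem}

\begin{proof}
By duality, $\sum_\beta\|ET_{U,\beta}E\|_2^2=\sum_\beta\|ES_{U,\beta}E\|_2^2$ and $\sum_\beta\|T_{U,\beta}E\|_2^2=\sum_\beta\|ES_{U,\beta}\|_2^2$. Therefore
$$k(\Delta_S-\Delta_H)=\sum_\beta\|ES_{U,\beta}\|_2^2-\sum_\beta\|S_{U,\beta}E\|_2^2.$$
The second sum equals $\sum_X\|U^*(X\otimes I)U\|_2^2=k\dim\A$. To compute the first, let $G$ run over the matrix units of $M_n(\C)$. Since $E\otimes\id$ is an orthogonal projection,
\begin{align*}
\sum_\beta\|ES_{U,\beta}\|_2^2&=\sum_G\big\|(E\otimes\id)\big(U^*(G\otimes I)U\big)\big\|_2^2\\
&=\sum_{G}\sum_{Y\in\mathcal Y}\Tr\big[(G^*\otimes I)\,\alpha_U(Y)\,(G\otimes I)\,\alpha_U(Y)^*\big]
=\sum_{Y\in\mathcal Y}\|\Tr_{\C^n}\alpha_U(Y)\|_2^2.
\end{align*}
The last step uses $\sum_G(G^*\otimes I)Z(G\otimes I)=I\otimes\Tr_{\C^n}Z$. The matrix $\Tr_{\C^n}\alpha_U(Y)$ has trace $k\Tr Y$, so
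$$\|\Tr_{\C^n}\alpha_U(Y)\|_2^2=\|\Tr_{\C^n}\alpha_U(Y)-\Tr(Y)I_k\|_2^2+k|\Tr Y|^2.$$
It remains to observe that $\sum_{Y\in\mathcal Y}|\Tr Y|^2=\sum_b d_b^2=\dim\A$.
\end{proof}

The extra term measures what an ancilla that starts maximally mixed learns about inputs in $\A'$. The identity lets us parametrize $\US$.

\begin{corollary}\label{cor:param}
The map $U\mapsto\alpha_U$ induces a bijection from $\US$, modulo right multiplication by the unitaries of $\A\otimes B(K)$, onto the set of quantum automorphisms over $K$ of
$$(\A',\Tr)\quad\text{if }k<\infty,\qquad\qquad(\A',\tau)\quad\text{if }k=\infty.$$
\end{corollary}

\begin{proof}
Let $k<\infty$. By Theorems \ref{thm:H} and \ref{thm:identity}, $U\in\US$ if and only if $\alpha_U$ is a quantum automorphism of $(\A',\Tr)$. Any such quantum automorphism $\alpha$ satisfies $\Tr\alpha(Y)=\Tr(Y\otimes I_k)$. So the representations $\alpha$ and $Y\mapsto Y\otimes I_k$ are unitarily equivalent, that is, $\alpha=\alpha_U$ for some $U$.

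Let $k=\infty$, and let $\alpha$ be a quantum automorphism of $(\A',\tau)$. If $z_b$ is the $b$--th minimal central projection of $\A'$, then $(\tau\otimes\id)\alpha(z_b)=r_b^2I_K$, so $\alpha(z_b)$ has infinite rank. Every irreducible representation of $\A'$ thus has countably infinite multiplicity in $\alpha$, as it has in $Y\mapsto Y\otimes I$. Again $\alpha=\alpha_U$ for some $U$, and Theorem \ref{thm:S} applies.

The fibres of $U\mapsto\alpha_U$ were described in Section \ref{sec:setting}.
\end{proof}

Finally, small leakage in either picture forces $U$ to be close to the normal form of Theorem \ref{thm:H}. The proof is in Appendix \ref{app}.

\begin{theorem}\label{thm:stab}
There is a constant $C$, depending only on $\A$, such that for all $k<\infty$ and all unitaries $U$ on $\C^n\otimes\C^k$,
$$\frac{\Delta_H(U)}{4\dim\A}\ \le\ \frac1k\min_{U'\in\UH}\|U-U'\|_2^2\ \le\ C\Delta_H(U)\ \le\ C\Delta_S(U).$$
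\end{theorem}

\section{Algebras with a zero block}\label{sec:zero}

For finite ancillas, the non--unital case reduces to the unital one, as observed in \cite[Section 7]{bn}. We recall the argument. Together with Section \ref{sec:general}, it covers every $C^*$--subalgebra.

\begin{proposition}
Let $k<\infty$. In either picture, a unitary $U$ preserves $0_{d_0}\oplus\A$ for all ancilla states if and only if $U=U_0\oplus U_1$, where $U_0$ is any unitary on $\C^{d_0}\otimes K$ and $U_1$ preserves $\A$ for all ancilla states in the same picture.
\end{proposition}

\begin{proof}
Let $P$ be the unit of $0_{d_0}\oplus\A$, and put $\Pi=P\otimes I_k$. Then
$$\Tr[(I-P)S_{U,I}(P)]=\|\Pi U(I-\Pi)\|_2^2,\qquad \Tr[(I-P)T_{U,I}(P)]=\|(I-\Pi)U\Pi\|_2^2.$$
Both numbers equal $\Tr\Pi-\|\Pi U\Pi\|_2^2$. Invariance in either picture makes them vanish, so $U$ is block--diagonal. For a block--diagonal $U$, the maps act on $0\oplus X$ through $U_1$.
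\end{proof}

This reduction, and with it Corollary \ref{cor:SH}, fails for non--unital algebras when $k=\infty$. If $s$ is the unilateral shift, the unitary $\left[\begin{smallmatrix}s^*&0\\ I-ss^*&s\end{smallmatrix}\right]$ preserves $0\oplus\C$ in the Schr\"odinger picture but not in the Heisenberg picture.

\section{Generating interactions with prescribed couplings}\label{sec:patterns}

For $k<\infty$ and $U\in\UH$, the \emph{pattern} of $U$ is the matrix $m$ with entries $m_{ab}=\dim\M(U)_{ab}$. By Theorem \ref{thm:H}, $\|U_{ab}\|_2^2=d_am_{ab}r_b$. Moreover, $m_{ab}$ is the multiplicity of the irreducible representation $R_b$ of $\A'$ in the $a$--th component of $\alpha_U$, which acts on $R_a\otimes K$. We regard $d=(d_a)$ and $r=(r_a)$ as column vectors.

\subsection{The Heisenberg picture}

\begin{proposition}\label{prop:Hpatterns}
Let $k<\infty$. The patterns of the elements of $\UH$ are exactly the non--negative integer matrices $m$ such that
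\begin{equation}\label{eq:Hpattern}
mr=kr,\qquad m^\top d=kd.
\end{equation}
The unitaries with a given pattern form a connected component of $\UH$. This component is a double coset for the unitary groups of $\A'\otimes M_k(\C)$ on the left and of $\A\otimes M_k(\C)$ on the right. Its real dimension is $k^2(\dim\A+\dim\A')-\sum_{a,b}m_{ab}^2$.
\end{proposition}

\begin{proof}
The equations \eqref{eq:Hpattern} say that each $V_a$ and each $W_b$ acts between spaces of equal dimension. So they are necessary and sufficient for unitaries $V_a$ and $W_b$ to exist. Identify $\M_{ab}$ with $\C^{m_{ab}}$. Any two choices of the $V_a$ differ by a unitary of $\A'\otimes M_k(\C)$, and any two choices of the $W_b$ differ by a unitary of $\A\otimes M_k(\C)$. This gives the double coset, which is connected. The pattern is a continuous integer valued function of $U$, so the double coset is a component. By the uniqueness in Theorem \ref{thm:H}, the fibres of $(V,W)\mapsto VW$ are the orbits of the free action of $\prod_{a,b}\mathcal U(m_{ab})$ by changes of basis. The dimension formula follows.
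\end{proof}

In particular, drawing the $V_a$ and $W_b$ independently from the Haar measures samples the unique invariant probability measure on a component.

\subsection{The Schr\"odinger picture}

Call a non--negative integer matrix $m$ \emph{$k$--admissible} if
$$mr=kr=m^\top r,\qquad\text{and}\qquad m_{ab}=0\ \text{ whenever }\ d_a/r_a\ne d_b/r_b.$$
Such a matrix satisfies \eqref{eq:Hpattern}. Let $L$ be the least common multiple of the $r_a$. The \emph{graph} of $m$ is the bipartite multigraph with one vertex for each row, one vertex for each column, and $m_{ab}$ edges between row $a$ and column $b$. We give row $a$ the weight $r_a$ and column $b$ the weight $r_b$.

\begin{theorem}\label{thm:patterns}
\leavevmode
\begin{enumerate}
\item For $k<\infty$, the pattern of every $U\in\US$ is $k$--admissible.
\item If $m$ is $k$--admissible, then $L^2m$ is the pattern of some $U\in\US$ with an ancilla of dimension $L^2k$.
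\item There is $U\in\US$ with a finite ancilla and $U_{ab}\ne0$ if and only if $d_a/r_a=d_b/r_b$. With an infinite ancilla, such a $U$ exists for all $a,b$.
\item For $k=2$, the patterns of the elements of $\US$ are exactly the $2$--admissible matrices. Each connected component of their graphs is an affine Dynkin diagram of type $\tilde A$, $\tilde D$ or $\tilde E$, with weights proportional to its marks.
\end{enumerate}
\end{theorem}

The construction used for (2) and (3) passes through unitary error bases, as in \cite{behy,ver}. We keep track of the multiplicities it produces.

\begin{proof}
(1) Unitarity of the $V_a$, $\tilde V_b$ and $W_b$ gives $mr=kr$, $m^\top r=kr$ and $m^\top d=kd$, respectively. Put $w_{ab}=r_am_{ab}r_b$ and $x_a=d_a/r_a$. The three equations become
$$\sum_b w_{ab}=kr_a^2,\qquad\sum_a w_{ab}=kr_b^2,\qquad\sum_a w_{ab}x_a=kr_b^2x_b.$$
Hence $\sum_{a,b}w_{ab}(x_a-x_b)^2=(1+1-2)\,k\sum_a r_a^2x_a^2=0$, which proves (1).

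\smallskip
(2) Identify $\A'$ with $\bigoplus_a M_{r_a}(\C)$. Let $\Omega$ be the disjoint union of sets $\Omega_a$ of cardinality $r_a^2$, and let $(u_\omega)_{\omega\in\Omega_a}$ be the Weyl unitaries of $M_{r_a}(\C)$. The vectors $r_a^{-1/2}\sum_i u_\omega f_i\otimes f_i$ form an orthonormal basis of $R_a\otimes R_a$; let $p_\omega$ be the corresponding rank one projections. Fix unital embeddings $\iota_a:M_{r_a}(\C)\to M_L(\C)$. For $\omega\in\Omega_a$, put
$$q_\omega=(\id\otimes\iota_a)(p_\omega)\in\A'\otimes M_L(\C),\qquad\gamma_\omega(Y)=\iota_a(u_\omega Y_au_\omega^*)\in M_L(\C).$$
The $q_\omega$ are mutually orthogonal projections with sum $I$, and each $\gamma_\omega$ is a unital $*$--homomorphism. The Bell vectors have maximally mixed marginals, and $\sum_{\omega\in\Omega_a}u_\omega Y_au_\omega^*=r_a\Tr(Y_a)I$. Therefore
$$(\tau\otimes\id)(q_\omega)=I_L,\qquad\sum_{\omega\in\Omega}\gamma_\omega(Y)=\tau(Y)I_L.$$
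For every permutation $\sigma$ of $\Omega$, it follows that
$$\alpha_\sigma(Y)=\sum_{\omega\in\Omega}q_\omega\otimes\gamma_{\sigma(\omega)}(Y)$$
is a quantum automorphism of $(\A',\tau)$ over $\C^L\otimes\C^L$. Each $\omega\in\Omega_a$ with $\sigma(\omega)\in\Omega_b$ contributes $(L/r_a)(L/r_b)$ copies of $R_b$ to its $a$--th component.

Now let $m$ be $k$--admissible. The matrix $w_{ab}=r_am_{ab}r_b$ has row sums $kr_a^2$ and column sums $kr_b^2$. So there is a $k$--regular bipartite multigraph on two copies of $\Omega$ with $w_{ab}$ edges between $\Omega_a$ and $\Omega_b$. By K\"onig's theorem, it splits into $k$ perfect matchings $\sigma_1,\dots,\sigma_k$. The direct sum $\alpha$ of the $\alpha_{\sigma_l}$ is a quantum automorphism of $(\A',\tau)$ over $\C^{L^2k}$, with multiplicities $L^2w_{ab}/(r_ar_b)=L^2m_{ab}$. On $\C^n\otimes\C^{L^2k}$, the representation $R_b$ occurs in $\alpha$ with total multiplicity $\sum_a d_aL^2m_{ab}=L^2kd_b$, as it does in $Y\mapsto Y\otimes I$. Hence $\alpha=\alpha_U$ for some $U$, and $U\in\US$ by Theorem \ref{thm:S}.

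\smallskip
(3) Necessity follows from (1), and for $a=b$ we can take $U=I$. For $a\ne b$, let $\sigma$ transpose a point of $\Omega_a$ with a point of $\Omega_b$. Then $R_b$ occurs in the $a$--th component of $\alpha_\sigma$. If $d_a/r_a=d_b/r_b$, the multiplicity matrix of $\alpha_\sigma$ is $L^2$--admissible, so $\alpha_\sigma=\alpha_U$ as in (2). For arbitrary $a$ and $b$, apply Corollary \ref{cor:param} to $\alpha_\sigma\otimes I_{\ell^2}$.

\smallskip
(4) Let $m$ be $2$--admissible. The weights form a positive eigenvector of its graph, with eigenvalue $2$. We use two classical facts.
\begin{itemize}
\item A finite connected loopless multigraph with such an eigenvector is an affine Dynkin diagram of type $\tilde A$, $\tilde D$ or $\tilde E$, and the eigenvector is proportional to the marks \cite[Chapter 4]{kac}.
\item The vertices $v$ of such a diagram can be labelled bijectively by the irreducible representations $\pi_v$ of a finite group $G\subset SU(2)$, so that the marks are the dimensions and the number of edges between $v$ and $v'$ is $\dim\operatorname{Hom}_G(\pi_{v'},\pi_v\otimes\C^2)$ \cite{mck}.
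\end{itemize}

Fix a component of the graph. Its weights are $t$ times the marks, and $t$ is an integer because one of the marks is $1$. For a row $a$ and a column $b$ of this component, with representations $\pi_a$ and $\pi'_b$, identify the output space $R_a$ with $\pi_a\otimes\C^t$ and the input space $R_b$ with $\pi'_b\otimes\C^t$. Put
$$\M_{ab}=\operatorname{Hom}_G(\pi'_b,\pi_a\otimes\C^2)\otimes I_t.$$
Do this for every component, and put $\M_{ab}=0$ for the remaining pairs. For $\mu,\nu$ in a common row, $\mu^*\nu$ is an intertwiner between irreducible representations, tensored with $I_t$. The same is true of $\Tr_K(\mu\nu^*)$ for $\mu,\nu$ in a common column. By Schur's lemma, \eqref{eq:tilde} and Lemma \ref{lem:contraction}, all the $V_a$ and $\tilde V_b$ are isometries. They are unitary because $mr=2r=m^\top r$. Since $m^\top d=2d$, unitaries $W_b$ exist, and Theorem \ref{thm:S} yields an element of $\US$ with pattern $m$. The converse is (1).
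\end{proof}

\begin{example}
Let $\A=\C\oplus\C\oplus(M_2(\C)\otimes I_2)\subset M_6(\C)$, so that $d=r=(1,1,2)$. The matrix
$$m=\begin{bmatrix}0&0&1\\0&0&1\\1&1&1\end{bmatrix}$$
is $2$--admissible, with graph $\tilde D_5$. A single qubit can therefore exchange population between the scalar blocks and the block $M_2(\C)\otimes I_2$ while preserving $\A$ in both pictures. For $\C\oplus\C\oplus M_2(\C)\subset M_4(\C)$, no finite ancilla can do this.
\end{example}

\begin{remark}
When all $r_a=1$, we have $L=1$, so the patterns are exactly the admissible matrices. Blocks of different sizes are then never coupled by a finite ancilla. This restriction is not stated in \cite[Theorem 5.2]{bn}, whose condition (2b) compares subspaces of different spaces when the sizes differ. In view of Corollary \ref{cor:param}, the selection rule in (1) also reflects the known free product decomposition of $\operatorname{Aut}^+(\A',\Tr)$; see \cite{dfy,behy}.

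We do not know whether the factor $L^2$ in (2) can be removed in general when $k\ge3$, nor whether Theorem \ref{thm:stab} has an analogue for the distance to $\US$.
\end{remark}

\appendix

\section{Stability of the Heisenberg normal form}\label{app}

We prove Theorem \ref{thm:stab}. Its last inequality follows from Theorem \ref{thm:identity}. For the first, let $U'\in\UH$. Each $X$ in \eqref{eq:DH} has operator norm at most $1$, so
$$k\Delta_H(U)\le\sum_X\|U^*(X\otimes I)U-U'^*(X\otimes I)U'\|_2^2\le4\dim\A\,\|U-U'\|_2^2.$$

For the middle inequality, we round an averaged projection, as in the Gowers--Hatami theorem \cite{gh}, and then correct the dimensions. Put $\varepsilon=k\Delta_H(U)$. The symbol $\lesssim$ hides constants depending only on $\A$. Write $U=VW$ as in Lemma \ref{lem:factor}, but regard $W_{ab}$ as a map into $D_a\otimes\Lc_{ab}$ and $V$ as built from the full array $(\Lc_{ab})$. Then $\|V\|\lesssim1$.

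\medskip
\noindent\emph{Step 1: the leakage measures a failure of idempotence.} Define
$$G_{ab}=d_a^{-1}\Tr_{D_a}(W_{ab}W_{ab}^*)\in B(\Lc_{ab}),\qquad t_{ab}=\Tr G_{ab}.$$
Then $0\le G_{ab}\le I$ and $\|U_{ab}\|_2^2=d_at_{ab}r_b$. Since $U$ is unitary, the real matrix $t$ satisfies \eqref{eq:Hpattern}.

In \eqref{eq:DH}, take the orthonormal basis $X=r_a^{-1/2}e_pe_q^*\otimes I_{r_a}$. By the definition of $W$ and of the inner product on $\Lc_{ab}$,
$$(E\otimes\id)\big(U^*(X\otimes I)U\big)=r_a^{-1/2}\bigoplus_b W_{ab}^*(e_pe_q^*\otimes I)W_{ab}\otimes I_{r_b}.$$
Moreover, $\sum_{p,q}\|W_{ab}^*(e_pe_q^*\otimes I)W_{ab}\|_2^2=d_a^2\Tr G_{ab}^2$. Using $\sum_b t_{ab}r_b=kr_a$, we obtain
$$\varepsilon=k\sum_a d_a^2-\sum_{a,b}\frac{d_a^2r_b}{r_a}\Tr G_{ab}^2=\sum_{a,b}\frac{d_a^2r_b}{r_a}\Tr(G_{ab}-G_{ab}^2).$$
Let $Q^0_{ab}$ be the spectral projection of $G_{ab}$ for $[1/2,1]$, and let $m^0_{ab}$ be its rank. Since $\min(x,1-x)\le2x(1-x)$ on $[0,1]$,
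\begin{equation}\label{eq:round}
\Tr[G_{ab}(I-Q^0_{ab})]\lesssim\varepsilon,\qquad|m^0_{ab}-t_{ab}|\lesssim\varepsilon.
\end{equation}

\medskip
\noindent\emph{Step 2: a nearby pattern.} We claim that some non--negative integer solution $m$ of \eqref{eq:Hpattern} satisfies $|m_{ab}-m^0_{ab}|\lesssim\varepsilon$ for all $a,b$. If $m^0$ is a solution, take $m=m^0$. Otherwise $m^0$ violates one of the equations by at least $1$, while $t$ satisfies them all. Then \eqref{eq:round} gives $1\lesssim\varepsilon$, and it suffices to find a solution within bounded distance of $t$.

The non--negative pairs $(g,\kappa)$ with $gr=\kappa r$ and $g^\top d=\kappa d$ form a rational polyhedral cone depending only on $\A$. Fix finitely many integer generators $(g_l,\kappa_l)$, and write $(t,k)=\sum_l\lambda_l(g_l,\kappa_l)$ with $\lambda_l\ge0$. The matrix
$$m=\sum_l\lfloor\lambda_l\rfloor g_l+\Big(k-\sum_l\lfloor\lambda_l\rfloor\kappa_l\Big)I_N$$
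is a non--negative integer solution of \eqref{eq:Hpattern}, and $|m_{ab}-t_{ab}|\lesssim1$. This proves the claim.

\medskip
\noindent\emph{Step 3: correcting the two factors.} We have $m_{ab}\le kr_a\le\dim\Lc_{ab}$. Choose a subspace $\M'_{ab}\subseteq\Lc_{ab}$ of dimension $m_{ab}$ that contains, or is contained in, the range of $Q^0_{ab}$. Let $Q_{ab}$ be the projection onto it, and put $Q_b=\bigoplus_a I_{d_a}\otimes Q_{ab}$. By \eqref{eq:round} and Step 2,
$$\|(I-Q_b)W_b\|_2^2=\sum_a d_a\Tr[G_{ab}(I-Q_{ab})]\lesssim\varepsilon.$$
The contraction $Q_bW_b$ maps $D_b\otimes K$ into $\bigoplus_a D_a\otimes\M'_{ab}$, and both spaces have dimension $kd_b$. Let $W'_b$ be a unitary polar factor of it, and let $s_i\in[0,1]$ be its singular values. Then
$$\|Q_bW_b-W'_b\|_2^2=\sum_i(1-s_i)^2\le\sum_i(1-s_i^2)=\|(I-Q_b)W_b\|_2^2.$$
Hence $W'=\bigoplus_b W'_b\otimes I_{r_b}$ satisfies $\|W-W'\|_2^2\lesssim\varepsilon$.

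Let $V''=\bigoplus_a I_{d_a}\otimes V''_a$ be the restriction of $V$ to $\bigoplus_{a,b}D_a\otimes\M'_{ab}\otimes R_b$. We have
$$\|V''W'-U\|_2=\|V(W'-W)\|_2\lesssim\sqrt\varepsilon.$$
Since $mr=kr$, each $V''_a$ acts between spaces of equal dimension. Let $V'_a$ be a unitary polar factor of $V''_a$. Then $V'=\bigoplus_a I_{d_a}\otimes V'_a$ is a unitary polar factor of $V''$, so it is a closest unitary to $V''$ in Hilbert--Schmidt norm. Comparing with the unitary $UW'^*$ gives $\|V'-V''\|_2\le\|U-V''W'\|_2$. Therefore
$$\|V'W'-U\|_2\le2\|V''W'-U\|_2\lesssim\sqrt\varepsilon.$$
By Theorem \ref{thm:H}, $V'W'\in\UH$, which finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{bn}
Benoist, T., Nechita, I.
{\it On bipartite unitary matrices generating subalgebra--preserving quantum operations.}
arXiv:1608.05811 (2016).

\bibitem{behy}
Brannan, M., Elzinga, F., Harris, S. J., Yamashita, M.
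{\it Crossed product equivalence of quantum automorphism groups of finite dimensional $C^*$--algebras.}
arXiv:2202.04714 (2022).

\bibitem{dfy}
De Commer, K., Freslon, A., Yamashita, M.
{\it CCAP for universal discrete quantum groups.}
Comm. Math. Phys. 331, 677--701 (2014).

\bibitem{dnp}
Deschamps, J., Nechita, I., Pellegrini, C.
{\it On some classes of bipartite unitary operators.}
J. Phys. A 49, 335301 (2016).

\bibitem{ek}
Evans, D. E., Kawahigashi, Y.
{\it Quantum symmetries on operator algebras.}
Oxford University Press (1998).

\bibitem{gh}
Gowers, W. T., Hatami, O.
{\it Inverse and stability theorems for approximate representations of finite groups.}
Sb. Math. 208, 1784--1817 (2017).

\bibitem{hc}
Hasen\"ohrl, M., Caro, M. C.
{\it On the generators of quantum dynamical semigroups with invariant subalgebras.}
arXiv:2202.06812 (2022).

\bibitem{kac}
Kac, V. G.
{\it Infinite dimensional Lie algebras.}
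Third edition, Cambridge University Press (1990).

\bibitem{ktm}
Kov\'acs, M. D., Turner, C. J., Masanes, L.
{\it Causally constrained quantum operator dynamics.}
arXiv:2602.06913 (2026).

\bibitem{lb}
Lorenz, R., Barrett, J.
{\it Causal and compositional structure of unitary transformations.}
Quantum 5, 511 (2021).

\bibitem{mck}
McKay, J.
{\it Graphs, singularities, and finite groups.}
Proc. Sympos. Pure Math. 37, 183--186 (1980).

\bibitem{mrv}
Musto, B., Reutter, D., Verdon, D.
{\it A compositional approach to quantum functions.}
J. Math. Phys. 59, 081706 (2018).

\bibitem{mv}
Musto, B., Vicary, J.
{\it Quantum Latin squares and unitary error bases.}
arXiv:1504.02715 (2015).

\bibitem{ver}
Verdon, D.
{\it Entanglement--invertible channels.}
arXiv:2204.04493 (2022).

\bibitem{wang}
Wang, S.
{\it Quantum symmetry groups of finite spaces.}
Comm. Math. Phys. 195, 195--211 (1998).

\bibitem{wei}
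Weiner, M.
{\it On quasi--orthogonal systems of matrix algebras.}
arXiv:1002.0017 (2010).

\end{thebibliography}
\end{document}
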